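\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage[margin=1.5in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}

\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}

\begin{document}

\title{Darboux charts and toric open subsets of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety of complex dimension $n$ with an integral K\"ahler form. Kaveh proved that, outside a set of arbitrarily small volume, $X$ is symplectomorphic to $(\CC^*)^n$ with a rational toric K\"ahler form. We give a short elementary proof. We glue Darboux charts along a tree and write down, by one formula, a symplectic embedding of almost full volume of the product of a connected surface and a small cube. This reduces the theorem to the case of surfaces. The proof uses no algebraic or complex geometry of $X$ and applies to every closed connected symplectic manifold.
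\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a smooth complex projective variety with an integral K\"ahler form, and let $n$ be its complex dimension. The main result of Kaveh's paper \cite{Kaveh} says that almost all of the volume of $X$ lies in a single toric open subset. In this paper we derive it from Darboux's theorem by a direct construction.

To state the result, take a finite set $\A\subset\ZZ^n$ whose differences generate $\ZZ^n$, and nonzero complex numbers $c=(c_\beta)_{\beta\in\A}$. The monomials $c_\beta u^\beta$ embed $(\CC^*)^n$ in a projective space, and the Fubini--Study form pulls back to
$$\omega_{\A,c}=\frac{i}{2\pi}\,\partial\bar\partial\log\sum_{\beta\in\A}|c_\beta u^\beta|^2 .$$
The \emph{rational toric K\"ahler forms} are the forms $\frac1m\omega_{\A,c}$ with $m$ a positive integer. Volumes are measured with $\omega^n/n!$.

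\begin{Th}[{\cite[Theorem 1.2]{Kaveh}}]\label{th-Kaveh}
Given $\epsilon>0$, some open set $U\subset X$ with $\vol(X\setminus U)<\epsilon$ is symplectomorphic to $((\CC^*)^n,\frac1m\omega_{\A,c})$ for suitable $\A$, $c$ and $m$.
\end{Th}

Let $A(a)$ denote the annulus $(0,a)\times\RR/\ZZ$ with the area form $ds\wedge d\theta$. A product of $n$ annuli of rational areas is $(\CC^*)^n$ with a rational toric K\"ahler form (Lemma \ref{lem-toric}). Hence Theorem \ref{th-Kaveh} is contained in the following statement, which is the one we prove.

\begin{Th}\label{th-main}
Let $(X,\omega)$ be any closed connected symplectic manifold of dimension $2n$, and let $\epsilon>0$. There are rational numbers $a_1,\ldots,a_n>0$ and an open set $U\subset X$, symplectomorphic to $A(a_1)\times\cdots\times A(a_n)$, such that $\vol(X\setminus U)<\epsilon$.
\end{Th}

Here is the idea. Every connected surface, whatever its topology, is almost filled by one annulus (Section \ref{sec-prelim}). So {\it it is enough to almost fill $X$ with the product of a connected surface and a cube.} We first find functions $(x,y,z)\in\RR\times\RR\times\RR^{2n-2}$, on a connected open set of full volume, which are Darboux coordinates near each point (Section \ref{sec-coordinates}). The level surfaces $z\in\delta\ZZ^{2n-2}$, thickened by a cube of side $\delta$, fill almost all of the volume, but their union is disconnected. We join them by ramps, like the floors of a parking garage (Section \ref{sec-surface}). To thicken a ramp symplectically one has to correct the coordinate $y$. The correction has size $O(\delta^2)$, so it creates no overlaps (Section \ref{sec-thickening}).

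Let us compare this with earlier work. The proof in \cite{Kaveh} builds a degeneration of $X$ from a valuation, transports the special fiber into $X$ by a gradient-Hamiltonian flow, and estimates the volume by means of Newton--Okounkov bodies. Witt Nystr\"om \cite{WN} replaces the flow by a gluing of K\"ahler potentials. His argument, followed by Moser's theorem, gives a shorter proof of Theorem \ref{th-Kaveh}. It still needs the degeneration of sections and the volume formula for Newton--Okounkov bodies, which is deduced from Khovanskii's theorem on semigroups and asymptotic Riemann--Roch. Another route is Opshtein's filling of a rational symplectic manifold by an ellipsoid (\cite{Opshtein}, see \cite[Theorem 4.1]{BH}), which rests on Donaldson hypersurfaces and Biran's decomposition theorem. None of these tools is used below.

The work closest to ours is that of Schlenk. He proved that thin polydiscs asymptotically fill every connected symplectic manifold of finite volume (\cite[Theorem 3]{Schlenk-folding}, \cite[Chapter 6]{Schlenk-book}). Theorem \ref{th-main} follows from this by shrinking a polydisc slightly and deleting its coordinate hyperplanes, so our contribution is the proof and not the greater generality. Schlenk fills the manifold with cubes, links them by thin tubes, and leads a long polydisc through the resulting chain by multiple symplectic folding. We take from him the ideas of linking Darboux charts and of stacking thin layers. Over a ramp our embedding is the lifting step of the folding construction, due to Lalonde and McDuff \cite{LM}. Products with a surface that is not a disc also serve as an intermediate step in Guth's work \cite{Guth}.

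Two observations make the present proof short. First, the glued charts need only form an \emph{immersion} into $\RR^{2n}$, so no tubes have to be constructed. Second, the surface need only be \emph{connected}. Thus we can join all adjacent layers at once, and we neither choose a route through them nor fold anything.

We point out that the methods of \cite{Kaveh, WN} give information beyond Theorem \ref{th-Kaveh}: they relate the set $\A$ to a valuation, and this leads to bounds on the Gromov width. We do not reprove those further results.

\section{Preliminaries on annuli}\label{sec-prelim}

\begin{Lem}\label{lem-toric}
If $a_1,\ldots,a_n>0$ are rational, then $A(a_1)\times\cdots\times A(a_n)$ is symplectomorphic to $(\CC^*)^n$ with a rational toric K\"ahler form.
\end{Lem}

\begin{proof}
Write $a_j=d_j/m$ with $d_j$ and $m$ positive integers. Take $\A=\prod_j\{0,\ldots,d_j\}$ and $c_\beta=\prod_j\binom{d_j}{\beta_j}^{1/2}$. Then $\sum_\beta|c_\beta u^\beta|^2=\prod_j(1+|u_j|^2)^{d_j}$, and therefore
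$$\frac1m\,\omega_{\A,c}=\sum_j ds_j\wedge d\theta_j,\qquad s_j=\frac{a_j|u_j|^2}{1+|u_j|^2},\quad \theta_j=\frac{\arg u_j}{2\pi}.$$
Each map $u_j\mapsto(s_j,\theta_j)$ is a diffeomorphism from $\CC^*$ onto $A(a_j)$.
\end{proof}

The next lemma is well known. The surface in it need not be compact.

\begin{Lem}\label{lem-surface}
Let $S$ be a connected surface with an area form. If $0<a<\area(S)$, then $A(a)$ embeds symplectically in $S$.
\end{Lem}

\begin{proof}
Choose disjoint smooth closed discs $D_1,\ldots,D_l$ of total area greater than $a$, for instance inside the triangles of a triangulation. Diffeomorphisms of $S$ act transitively on $l$-tuples of distinct points, so some smooth closed disc $D$ has the centers of all the $D_i$ in its interior. Contracting each $D_i$ towards its center gives a diffeomorphism $f$ of $S$ with $f(D_i)\subset D$ for all $i$. The disc $f^{-1}(D)$ then has area greater than $a$. Removing a small disc from it leaves a closed annulus of area $b>a$.

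Identify this annulus with $[0,1]\times\RR/\ZZ$ so that the area form is $\rho(r,t)\,dr\wedge dt$ with $\rho>0$. Put
$$\lambda(r)=\int_0^1\rho(r,\tau)\,d\tau,\qquad s=\int_0^r\lambda(\tau)\,d\tau,\qquad \theta=\frac{1}{\lambda(r)}\int_0^t\rho(r,\tau)\,d\tau .$$
Then $ds\wedge d\theta=\rho\,dr\wedge dt$, and $(s,\theta)$ identifies the interior of the annulus with $A(b)\supset A(a)$.
\end{proof}

\section{Darboux coordinates on an open subset of full volume}\label{sec-coordinates}

From now on $(X,\omega)$ is a closed connected symplectic manifold of dimension $2n$, and $\omega_{\rm st}$ is the standard form on $\RR^{2n}$. We recall the local form of the extension after restriction principle \cite{EH}, with its usual proof.

\begin{Lem}\label{lem-germ}
A symplectic map $f$ into $\RR^{2n}$, defined near a point of $\RR^{2n}$, agrees near that point with a symplectomorphism of $\RR^{2n}$.
\end{Lem}

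\begin{proof}
Composing with affine symplectic maps, we may assume that the point is $0$, that $f(0)=0$ and that $df_0$ is the identity. On a small ball, the maps $f_t(v)=f(tv)/t$ form a smooth path of symplectic embeddings fixing $0$, from $f_0=\mathrm{id}$ to $f_1=f$. On a smaller ball this path is generated by a time-dependent Hamiltonian. Multiply the Hamiltonian by a cut-off function equal to $1$ near $0$ and take the time-one map.
\end{proof}

\begin{Prop}\label{prop-coordinates}
There are a connected open set $W\subset X$ with $\vol(X\setminus W)=0$ and a smooth map $\phi:W\to\RR^{2n}$ with $\phi^*\omega_{\rm st}=\omega$.
\end{Prop}

\begin{proof}
Every closed smooth manifold has a finite smooth triangulation \cite{Whitehead}. After subdividing, each closed $2n$-simplex $T_i$ lies in the domain of a Darboux chart $\phi_i$. As $X$ is connected, we can number these simplices so that each $T_i$ with $i>1$ shares a facet with some $T_{j(i)}$, where $j(i)<i$. Pick a point $p_i$ in the relative interior of that facet.

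For $i=2,3,\ldots$ in turn, apply Lemma \ref{lem-germ} to $\phi_{j(i)}\circ\phi_i^{-1}$ at $\phi_i(p_i)$, and compose $\phi_i$ with the resulting symplectomorphism. After this change $\phi_i=\phi_{j(i)}$ on an open ball $B_i$ around $p_i$. We take $B_i$ so small that it meets no $2n$-simplex other than $T_i$ and $T_{j(i)}$. Let $W$ be the union of the interiors of the $T_i$ and the balls $B_i$. It is connected, and its complement lies in the $(2n-1)$-skeleton. Setting $\phi=\phi_i$ on $W\cap T_i$ defines the required map.
\end{proof}

The map $\phi$ is a local diffeomorphism and need not be injective. It allows us to translate points of $W$ by small vectors. For $p\in W$ and $v\in\RR^{2n}$, let $p+v$ be the image of $p$ under the time-one flow of the vector field $(d\phi)^{-1}v$. For $p$ in a given compact set this is defined for all sufficiently small $v$, and it is smooth in $(p,v)$. Whenever it is defined we have
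\begin{equation}\label{equ-translation}
\phi(p+v)=\phi(p)+v,\qquad (p+v)+(-v)=p .
\end{equation}

\section{A connected surface}\label{sec-surface}

In this section and the next we assume $n\ge2$ and fix $\epsilon>0$. Put $N=2n-2$. Let $e_1,\ldots,e_N$ be the standard basis of $\RR^N$ and let $\sigma=\sum_l dz_{2l-1}\wedge dz_{2l}$, which we also view as a bilinear form on $\RR^N$. We write
$$\phi=(x,y,z):W\to\RR\times\RR\times\RR^N,\qquad \pi=(x,y):W\to\RR^2,$$
so that $\omega=dx\wedge dy+z^*\sigma$.

By a \emph{box} we mean an open set, with compact closure in $W$, which $\phi$ maps diffeomorphically onto a product of open intervals. Since $W$ is connected and has full volume, it contains a nonempty compact connected set $K$ with $\vol(X\setminus K)<\epsilon/2$. Cover $K$ by boxes $Q_1,\ldots,Q_r$, each of which meets $K$. Their union $V$ is connected.

We now choose the positions of the ramps. For $1\le i\le r$ and $1\le k\le N$ take a closed square $R_{ik}$, with sides parallel to the axes, inside the rectangle $\pi(Q_i)$. We take these squares pairwise disjoint and disjoint from the boundaries of all the rectangles $\pi(Q_j)$. Let $R$ be their union. When the squares shrink to their centers the volume of $V\cap\pi^{-1}(R)$ tends to $0$. So we may assume that this volume is less than $\epsilon/2$ and less than the volume of each nonempty $Q_i\cap Q_j$. Then:
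\begin{itemize}
\item[(a)] $\vol(K\setminus\pi^{-1}(R))>\vol(X)-\epsilon$.
\item[(b)] No nonempty intersection $Q_i\cap Q_j$ is contained in $\pi^{-1}(R)$.
\end{itemize}

Cut each square into three horizontal strips of equal height. Let $G$ be the open set obtained from $\RR^2$ by deleting the closed top and bottom strips of every square. Choose a smooth function $b_{ik}(x)$, with values in $[0,1]$, which is $0$ near the left side of $R_{ik}$ and $1$ near the right side. Define
$$h:G\to\RR^N/\ZZ^N,\qquad
h(x,y)=\begin{cases} b_{ik}(x)\,e_k & \text{on the middle strip of } R_{ik},\\ 0 & \text{outside } R.\end{cases}$$
This map is smooth because $e_k\in\ZZ^N$. We have $\partial h/\partial y=0$, and the derivative $h'=\partial h/\partial x$ is a bounded map from $G$ to $\RR^N$. Let $\eta$ be the least height of a deleted strip. A vertical segment of length less than $\eta$ with endpoints in $G$ lies entirely in $G$. Hence:
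\begin{itemize}
\item[(c)] If $(x,y),(x,\tilde y)\in G$ and $|y-\tilde y|<\eta$, then $h(x,y)=h(x,\tilde y)$ and $h'(x,y)=h'(x,\tilde y)$.
\end{itemize}

All of these choices are now fixed. For $\delta>0$ put
$$\Sigma_\delta=\{\,p\in V\cap\pi^{-1}(G)\ \mid\ z(p)/\delta\equiv h(\pi(p)) \bmod \ZZ^N\,\}.$$
Near each of its points, $\Sigma_\delta$ is given in the coordinates $\phi$ by an equation $z=g(x)$ with $g'=\delta h'$. So it is a smooth surface, and $\omega$ restricts on it to the area form $dx\wedge dy$. We call $p\in V$ a \emph{floor point} if $\pi(p)\notin R$ and $z(p)\in\delta\ZZ^N$. Floor points belong to $\Sigma_\delta$.

\begin{Prop}\label{prop-connected}
For all sufficiently small $\delta$, the floor points lie in a single connected component $S_\delta$ of $\Sigma_\delta$.
\end{Prop}

\begin{proof}
Use $\phi$ to identify a box $Q_i$ with $D\times C$, where $D=\pi(Q_i)$ and $C\subset\RR^N$ is a product of intervals. The set $D\setminus R$ is an open rectangle minus finitely many disjoint closed squares lying inside it, so it is connected. Thus the floor points of $Q_i$ make up the connected floors $(D\setminus R)\times\{\zeta\}$, where $\zeta\in C\cap\delta\ZZ^N$.

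Suppose that $\zeta$ and $\zeta+\delta e_k$ both lie in $C\cap\delta\ZZ^N$. The ramp $z=\zeta+\delta b_{ik}(x)e_k$ over the middle strip of $R_{ik}$ lies in $\Sigma_\delta\cap Q_i$ and joins the two corresponding floors. Any two points of $C\cap\delta\ZZ^N$ are linked by steps $\pm\delta e_k$ within $C$. So all the floor points of $Q_i$ lie in one component of $\Sigma_\delta$.

If $Q_i$ meets $Q_j$, the open set $(Q_i\cap Q_j)\setminus\pi^{-1}(R)$ is nonempty by (b), and so it contains a floor point once $\delta$ is small. The boxes $Q_i$ and $Q_j$ then determine the same component. Since $V$ is connected, all the boxes do.
\end{proof}

\section{Thickening the surface}\label{sec-thickening}

Let $F_\delta$ be the cube $(-\delta/2,\delta/2)^N$ with the symplectic form $\sigma$. Define
\begin{equation}\label{equ-Phi}
\Phi:S_\delta\times F_\delta\to W,\qquad
\Phi(p,w)=p+\big(\,0,\ -\delta\,\sigma(h'(\pi(p)),w),\ w\,\big).
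\end{equation}
This makes sense for small $\delta$, because $h'$ is bounded and $V$ has compact closure in $W$.

\begin{Ex}
Take $n=2$. On the ramp $z=\delta b(x)e_1$ the map $\Phi$ reads
$$(x,y,w_1,w_2)\mapsto(x,\ y-\delta b'(x)w_2,\ \delta b(x)+w_1,\ w_2).$$
As $x$ crosses the ramp, the square $F_\delta$ is shifted by exactly its own width, while $y$ changes by at most $\frac12\delta^2\max|b'|$.
\end{Ex}

\begin{Prop}\label{prop-embedding}
For all sufficiently small $\delta$, the map $\Phi$ is a symplectomorphism onto an open subset of $X$ of volume greater than $\vol(X)-\epsilon$.
\end{Prop}

\begin{proof}
First we check that $\Phi$ is symplectic. Where $S_\delta$ is given by $z=g(x)$, the map $\phi\circ\Phi$ is
$$(x,y,w)\mapsto\big(x,\ y-\sigma(g'(x),w),\ g(x)+w\big).$$
It pulls $dx\wedge dy$ back to $dx\wedge dy-dx\wedge\sigma(g',dw)$, and it pulls $\sigma$ back to $w^*\sigma+dx\wedge\sigma(g',dw)$. The sum is the product form $dx\wedge dy+w^*\sigma$. In particular $\Phi$ is a local diffeomorphism, so its image is open.

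Next we check that $\Phi$ is injective. Suppose $\Phi(p,w)=\Phi(\tilde p,\tilde w)$, and write $\phi(p)=(x,y,z)$ and $\phi(\tilde p)=(\tilde x,\tilde y,\tilde z)$. Applying $\phi$ and using \eqref{equ-translation} we get
$$x=\tilde x,\qquad |y-\tilde y|\le \sqrt N\,\delta^2\sup|h'|,\qquad z-\tilde z=\tilde w-w .$$
For small $\delta$ the middle bound is less than $\eta$. By (c), each of $h$ and $h'$ then takes the same value at $\pi(p)$ and at $\pi(\tilde p)$. The equality of the values of $h$ gives $z-\tilde z\in\delta\ZZ^N$. Every coordinate of $\tilde w-w$ has absolute value less than $\delta$, so $w=\tilde w$. The equality of the values of $h'$ now shows that $p$ and $\tilde p$ are translated by the same vector in \eqref{equ-Phi}. Hence $p=\tilde p$ by \eqref{equ-translation}.

Finally we estimate the volume. For almost every $q\in K\setminus\pi^{-1}(R)$ there is $w\in F_\delta$ with $z(q)-w\in\delta\ZZ^N$. Since $K$ is a compact subset of the open set $V$, the point $p=q+(0,0,-w)$ lies in $V$ when $\delta$ is small, uniformly in $q$. Then $p$ is a floor point, so $p\in S_\delta$ by Proposition \ref{prop-connected}. Also $h'(\pi(p))=0$, so $\Phi(p,w)=q$. Thus the image of $\Phi$ contains almost every point of $K\setminus\pi^{-1}(R)$, and (a) gives the estimate.
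\end{proof}

\section{A toric open subset of almost full volume}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{th-main}]
For $n=1$ this follows from Lemma \ref{lem-surface}. Let $n\ge2$ and fix $\delta$ as in Proposition \ref{prop-embedding}. The cube $F_\delta$ is the symplectic product of $n-1$ open squares of area $\delta^2$, and
$$\area(S_\delta)\cdot(\delta^2)^{n-1}>\vol(X)-\epsilon .$$
Choose positive rational numbers $a_1<\area(S_\delta)$ and $a_2,\ldots,a_n<\delta^2$ whose product still exceeds $\vol(X)-\epsilon$. Lemma \ref{lem-surface}, applied to the connected surface $S_\delta$ and to each square, gives the first of the symplectic embeddings
$$A(a_1)\times\cdots\times A(a_n)\hookrightarrow S_\delta\times F_\delta\stackrel{\Phi}{\hookrightarrow}X .$$
The image $U$ of the composition is open and has volume $a_1\cdots a_n>\vol(X)-\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-Kaveh}]
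A smooth projective variety with a K\"ahler form is a closed connected symplectic manifold. Apply Theorem \ref{th-main} and then Lemma \ref{lem-toric}.
\end{proof}

\end{document}
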